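\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inte}{int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\numberwithin{equation}{section}

\begin{document}

\title{Nef twists and Oda's problem}
\author{Claude}
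\date{Autonomous unpublished manuscript}

\begin{abstract}
Oda asked whether the sections of an ample and a nef line bundle on a
smooth projective toric variety always generate the sections of their
product. We show that a positive answer for one variety passes to every
GIT quotient obtained by adjoining weights that lie below the given
ones in the nef order, and that these quotients are automatically
smooth. The same construction gives smooth reflexive polytopes of
arbitrarily large covering radius. Hence the analogue of Oda's statement
for translates of the lattice fails after any fixed dilation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective toric variety with invariant prime
divisors $D_1,\dots,D_n$. Then $X$ is a GIT quotient of $\A^n$ by the
torus $T$ with character lattice $\Pic(X)$, acting with weights $[D_j]$.
These weights define a linear projection of the orthant $\R^n_{\geq 0}$
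to $\Pic(X)_\R$. The nef cone of $X$ is one chamber in the resulting GIT
decomposition, and the sections of a line bundle are indexed by the
lattice points in the fiber over its class. See Craw--Maclagan~\cite{CM}
for the geometry of such projections.

Say that a smooth toric variety, projective over an affine one, has the
\emph{Oda property} if the map
\[
H^0(D)\otimes H^0(E)\longrightarrow H^0(D+E)
\]
is surjective whenever $D$ is ample and $E$ is nef. Oda~\cite{Oda} asked
whether every smooth projective toric variety has this property. From
the point of view of GIT, one would like to know which changes to the
weights preserve it. Our main result gives a large class of such changes
(see Theorem~\ref{thm:split} for a more general polyhedral statement).

\begin{theorem}\label{t:main}
Let $X$ be a smooth projective toric variety. Choose indices
$j_1,\dots,j_s$, not necessarily distinct, and nef classes
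$L_1,\dots,L_s\in\Pic(X)$. Let $X'$ be the GIT quotient of $\A^{n+s}$,
linearized by an ample class of $X$, for the action of $T$ with weights
\[
[D_1],\ \dots,\ [D_n],\ [D_{j_1}]-L_1,\ \dots,\ [D_{j_s}]-L_s.
\]
Then
\begin{enumerate}
\item[\one] $X'$ is smooth of dimension $\dim X+s$, and it has the same
Picard group and nef cone as $X$; and
\item[\two] $X'$ has the Oda property if and only if $X$ does.
\end{enumerate}
\end{theorem}

We call $X'$ a \emph{nef twist} of $X$. It is projective over an affine
variety, and may or may not be projective.

The Oda property was proved for surfaces by
Fakhruddin~\cite{Fakhruddin}; see also
Haase--Nill--Paffenholz--Santos~\cite{HNPS}. It also holds when the
polytope is combinatorially a product of simplices, as in
Curtis--Le--Lowen~\cite{CLL}. Such varieties are towers of projective
bundles, so their twisting runs in one direction only.
Theorem~\ref{t:main} requires no such ordering, and projective spaces may
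be replaced by any varieties with the Oda property. For instance, it
applies to a product of arbitrary smooth projective toric surfaces, each
twisted by all of the others (see Corollary~\ref{cor:products} and
Example~\ref{ex:hexagons}).

In polyhedral terms, Oda's question asks whether the fiber
$P\cap(x-P')$ of the addition map $P\times P'\to P+P'$ over a lattice
point $x$ contains a lattice point. A natural approach is to prove more,
namely that this fiber, perhaps slightly enlarged, meets every translate
of the lattice. Payne's criterion~\cite{Payne} for Frobenius splitting of
the diagonal is a covering condition of this kind. Our second result
shows that this stronger statement is false in general, however large a
constant one is prepared to lose.

\begin{theorem}[Unbounded covering radius]\label{t:maintwo}
For all integers $c,m\geq 1$ there is a smooth toric Fano variety $X$ of
dimension $2c(4cm+2)^{2m}-1$, with character lattice $M$ and anticanonical
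polytope $R$, such that
\begin{enumerate}
\item[\one] $-K_X=2cH$ for a projectively normal ample class $H$; and
\item[\two] for some $\theta\in\frac12M$, the polytope $mR-\theta$
contains no point of $M$.
\end{enumerate}
\end{theorem}

Taking $c=1$ gives smooth reflexive polytopes of dimension $d\to\infty$
with covering radius at least $(\frac12-o(1))\log d/\log\log d$. Neither
theorem settles Oda's conjecture that every smooth polytope is normal,
which is now known in dimension three; see Haase--Huang~\cite{HH} for an
account.

Both proofs are elementary, and both adapt ideas from other subjects.
When $X$ is a product of projective spaces, the twisted weights form a
Leontief substitution system, and Proposition~\ref{p:smooth} is close to
results of Veinott~\cite{Veinott} and
Jeroslow--Martin--Rardin--Wang~\cite{JMRW}. In that case the iteration in
Theorem~\ref{thm:split} resembles the recovery of a derivation from its
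Parikh vector, as in Esparza~\cite{Esparza}. The tree used for
Theorem~\ref{t:maintwo} is modelled on Hoffman's example in discrepancy
theory (see \cite[Chapter~4]{Matousek}).

Section~\ref{s:polyhedral} develops the polyhedral results.
Section~\ref{s:git} translates them into the language of line bundles,
and Section~\ref{s:proof} deduces the two theorems above.

\section{Fibers of the orthant}\label{s:polyhedral}

\subsection{Conventions}

Inequalities between vectors or matrices are read entry by entry. Let $A$
be an integer $r\times n$ matrix with columns $A_j$, and write $A_B$ for
the submatrix on a set $B$ of columns. For $D\in\R^r$, set
\[
P_A(D):=\{a\in\R^n_{\geq0}: Aa=D\}.
\]
A point of $P_A(D)$ is a vertex precisely when the columns in its support
are linearly independent, and every nonempty face of $P_A(D)$ has a
vertex. Throughout, $K\subseteq\R^r$ is a full-dimensional rational
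polyhedral cone.

\begin{definition}
The pair $(A,K)$ is \emph{smooth} if there is a nonempty family $\B$ of
$r$-element sets, with $\det A_B=\pm1$ for $B\in\B$, such that for every
$D\in\inte K$ the supports of the vertices of $P_A(D)$ are exactly the
members of $\B$. We call these members the \emph{bases} of the pair.
\end{definition}

For a basis $B$ we have $A_B^{-1}D>0$ when $D\in\inte K$, and hence
$A_B^{-1}E\geq0$ when $E\in K$.

\begin{definition}
The pair $(A,K)$ \emph{splits} if, for all lattice points $D\in\inte K$
and $E\in K$ and all $x\in\N^n$ with $Ax=D+E$, there is $b\in\N^n$ with
$b\leq x$ and $Ab=E$.
\end{definition}

\begin{lemma}\label{l:repeat}
Let $\widetilde A$ be obtained from $A$ by repeating some columns. If
$(A,K)$ is smooth, then so is $(\widetilde A,K)$, and its bases are obtained
from those of $(A,K)$ by choosing one copy of each column. If $(A,K)$
splits, then so does $(\widetilde A,K)$.
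\end{lemma}

\begin{proof}
An independent set of columns contains at most one copy of each column,
which gives the first statement. For the second, suppose that
$\widetilde A\widetilde x=D+E$. Add the coordinates of $\widetilde x$ over the
copies of each column to obtain $x\in\N^n$, and choose $b\leq x$ in $\N^n$
with $Ab=E$. Since $b_j\leq x_j$, we can distribute $b_j$ among the copies
of column $j$ without exceeding any coordinate of $\widetilde x$.
\end{proof}

\subsection{Twisting a chamber}

In this subsection and the next, $L$ is an integer $r\times n$ matrix all
of whose columns lie in $K$, and
\[
A':=A-L.
\]
The minors of $A'$ can be arbitrarily large. We show that the large ones
never occur at a vertex of a fiber over $\inte K$.

\begin{proposition}\label{p:smooth}
Suppose that $(A,K)$ is smooth with bases $\B$. For $B\in\B$ set
$\Lambda_B:=A_B^{-1}L_B$, and let $\B'$ consist of those $B\in\B$ for which
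$\Lambda_B$ is nilpotent. If $\B'\neq\emptyset$, then $(A',K)$ is smooth with
bases $\B'$.
\end{proposition}

\begin{proof}
Each $\Lambda_B$ is a nonnegative integer matrix, because $\det A_B=\pm1$
and the columns of $L$ lie in $K$. Also $A'_B=A_B(I-\Lambda_B)$.

Fix $D\in\inte K$, and let $a$ be a vertex of $P_{A'}(D)$ with support $J$,
so that $|J|\leq r$. We have $Aa=D+La$, and this point lies in $\inte K$.
The points of $P_A(D+La)$ supported in $J$ form a nonempty face. Any vertex
of this face has as its support some $B\in\B$, and comparing sizes gives
$J=B$. Therefore $a_B>0$ and
\[
(I-\Lambda_B)a_B=A_B^{-1}D>0.
\]
It follows that $\Lambda_Ba_B\leq\rho\,a_B$ for some $0<\rho<1$. Since
$\Lambda_B\geq0$, we obtain $\Lambda_B^ta_B\leq\rho^ta_B$ for all $t$, and
so $\Lambda_B^t\to0$. These matrices have integer entries, so they are
eventually zero. Thus $B\in\B'$.

Conversely, let $B\in\B'$. Then $\det A'_B=\det A_B=\pm1$, and
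\[
(A'_B)^{-1}D=(I+\Lambda_B+\Lambda_B^2+\cdots)A_B^{-1}D\geq A_B^{-1}D>0.
\]
Hence $B$ is the support of a vertex of $P_{A'}(D)$.
\end{proof}

\subsection{Splitting lattice points}

The equation $A'b=E$ can be written as $Ab=E+Lb$. We regard the right side
as a demand that increases by $L_j$ each time that column $j$ is used, and
we meet the outstanding demand repeatedly until none is left.

\begin{theorem}\label{thm:split}
If $(A,K)$ splits, then so does $(A',K)$.
\end{theorem}

\begin{proof}
Let $D\in\inte K$ and $E\in K$ be lattice points, and let $x\in\N^n$ satisfy
$A'x=D+E$. Consider the finite set
\[
\mathcal S:=\{b\in\N^n: b\leq x \text{ and } E-A'b\in K\}.
\]
It contains $0$, so it has an element $b$ that is maximal for $\leq$. Put
$F:=E-A'b$. We claim that $F=0$.

Since $A'(x-b)=D+F$, we have
\begin{equation}\label{e:remainder}
A(x-b)=\big(D+L(x-b)\big)+F.
\end{equation}
The first summand is a lattice point of $\inte K$, because $x-b\geq0$ and
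the columns of $L$ lie in $K$. The second is a lattice point of $K$. As
$(A,K)$ splits, there is $y\in\N^n$ with $y\leq x-b$ and $Ay=F$. Now
\begin{equation}\label{e:demand}
E-A'(b+y)=F-Ay+Ly=Ly\in K,
\end{equation}
so $b+y\in\mathcal S$. Maximality forces $y=0$, and hence $F=Ay=0$.
\end{proof}

\subsection{Lattice-free translates}\label{s:tree}

Fix integers $c,m\geq1$, and set $k:=4cm+2$. Consider the rooted tree in
which the root has $2c$ children, every node of depth $1,\dots,2m$ has $k$
children, and the nodes of depth $2m+1$ are leaves.

Index the rows of our matrices by the nodes that are not leaves, and the
columns by the nodes other than the root. For a node $v$ with parent $p$,
put
\[
A_v:=e_p,\qquad
L_v:=\begin{cases}(k-2c)e_v&\text{if $v$ is not a leaf},\\
0&\text{if $v$ is a leaf.}\end{cases}
\]
Let $K$ be the nonnegative orthant, let $A':=A-L$, and let
$M:=\ker A'\cap\Z^n$. Thus $M_\R$ is the space of vectors $u$ whose
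coordinates sum to zero over the children of the root, and which satisfy
\begin{equation}\label{e:tree}
\sum_{v\text{ a child of }p}u_v=(k-2c)\,u_p
\end{equation}
at each node $p$ of depth $1,\dots,2m$. We write $\mathbf 1$ for a vector
with all entries equal to one.

\begin{lemma}\label{l:tree}
The pair $(A',K)$ is smooth and splits. Every column is omitted from some
basis, the fibers $P_{A'}(D)$ are bounded, and $A'\mathbf1=2c\,\mathbf1$. The
lattice $M$ has rank $2ck^{2m}-1$.
\end{lemma}

\begin{proof}
The matrix $A$ is an identity matrix with repeated columns. By
Lemma~\ref{l:repeat}, the pair $(A,K)$ is smooth and splits, and a basis is
a choice of one child for each node that is not a leaf. Every such node has
at least two children, so every column is omitted from some basis. The
matrix $\Lambda_B$ sends the coordinate vector of $v\in B$ to a multiple of
that of its chosen child, or to zero if $v$ is a leaf. It is therefore
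nilpotent, and Proposition~\ref{p:smooth} and Theorem~\ref{thm:split} apply.

The coordinates are bounded on $P_{A'}(D)$ by induction on depth. The row
sums of $A'$ are $2c$ at the root and $k-(k-2c)=2c$ elsewhere. Finally,
$n-r$ is one less than the number of leaves, and there are $2ck^{2m}$ leaves.
\end{proof}

\begin{proposition}\label{p:free}
There is $\theta\in\frac12M$ such that every $u\in\theta+M$ has a coordinate
smaller than $-m$.
\end{proposition}

\begin{proof}
We first construct $\theta\in M_\R$ with $\theta_v\in\frac t2+\Z$ for every
node $v$ of depth $t$. Give $c$ children of the root the value $\frac12$, and
the other $c$ the value $-\frac12$. Suppose that $\theta_p$ is defined, where
$p$ has depth $t\leq2m$. Since $k$ is even, both $(k-2c)\theta_p$ and
$k(t+1)/2$ are integers. We can therefore give the $k$ children of $p$ values
in $\frac{t+1}2+\Z$ that satisfy \eqref{e:tree}. This defines $\theta$, and
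$2\theta\in M$.

Suppose now that $u\in\theta+M$ has all of its coordinates at least $-m$. We
show that for each $1\leq t\leq2m+1$ some node $p$ of depth $t$ has
$u_p\leq-t/2$. The case $t=2m+1$ is then a contradiction.

The coordinates at depth one lie in $\frac12+\Z$ and sum to zero, so one of
them is at most $-\frac12$. Assume that $p$ has depth $t\leq2m$ and that
$u_p\leq-t/2$. By \eqref{e:tree}, the average of $u$ over the children of $p$
is
\[
u_p-\frac{2c}{k}u_p\ \leq\ u_p+\frac{2cm}{k}\ <\ u_p+\frac12.
\]
Some child $v$ thus has $u_v-u_p<\frac12$. This difference lies in
$\frac12+\Z$, so it is at most $-\frac12$. Hence $u_v\leq-(t+1)/2$.
\end{proof}

\section{On quotients of affine space by tori}

\subsection{Line bundles on smooth GIT quotients}\label{s:git}

We collect the standard facts that we need, working over an algebraically
closed field; see Cox--Little--Schenck~\cite[Chapters 5--7 and 14]{CLS}.

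Let $(A,K)$ be smooth with bases $\B$, and suppose that every column is
omitted from some basis. Put $M:=\ker A\cap\Z^n$, and let
$\nu_j\in\Hom(M,\Z)$ be the restriction of the $j$th coordinate. For
$B\in\B$, the condition $\det A_B=\pm1$ says that $\{\nu_j:j\notin B\}$ is a
lattice basis. For $D\in\inte K$, these vectors span the inner normal cone of
$P_A(D)$ at the vertex with support $B$. The normal fan of $P_A(D)$ is
therefore smooth and independent of $D$. It has convex support, and its rays
are generated by $\nu_1,\dots,\nu_n$. These are distinct: if $\nu_i=\nu_j$
with $i\neq j$, then the $i$th and $j$th coordinates differ by a constant on
$P_A(D)$ and both have minimum zero, so they vanish at a common vertex,
contrary to independence.

The toric variety $X_A$ of this fan is the GIT quotient of $\A^n$ by the torus
with weights $A_j$, linearized by any lattice point of $\inte K$. It is
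projective over an affine variety, and is projective when $P_A(D)$ is bounded.
The matrix $A$ identifies $\Pic(X_A)$ with $\Z^r$, and
\begin{enumerate}
\item the lattice points of $P_A(E)$ index a monomial basis of $H^0(X_A,E)$;
\item the class $E$ is nef, or equivalently globally generated, if and only if
$A_B^{-1}E\geq0$ for all $B\in\B$, and it is ample if and only if all of these
inequalities are strict.
\end{enumerate}
In particular,
\begin{equation}\label{e:nef}
K\ \subseteq\ \Nef(X_A)=\bigcap_{B\in\B}\cone(A_B).
\end{equation}
Every smooth projective toric variety $X$ is of the form $X_A$, with
$A_j=[D_j]$ and $K=\Nef(X)$. The bases are then the complements of the maximal
cones.

\begin{lemma}\label{l:dictionary}
The variety $X_A$ has the Oda property if and only if the pair
$(A,\Nef(X_A))$ splits.
\end{lemma}

\begin{proof}
The image of $H^0(D)\otimes H^0(E)$ is spanned by the monomials of degree $D+E$
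that are divisible by a monomial of degree $E$.
\end{proof}

\subsection{Proofs of the two theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $X=X_A$ with $K=\Nef(X)$ and bases $\B$. Let $\widetilde A$ be obtained by
appending the columns $A_{j_1},\dots,A_{j_s}$ to $A$, and let $L$ have columns
$0,\dots,0,L_1,\dots,L_s$. Then $A':=\widetilde A-L$ is the weight matrix in the
statement.

The pair $(\widetilde A,K)$ is smooth by Lemma~\ref{l:repeat}. Its bases include
the members of $\B$, and for these $\Lambda_B=0$. Proposition~\ref{p:smooth}
shows that $(A',K)$ is smooth, with a family of bases $\B'\supseteq\B$. Every
column of $A'$ is omitted from some member of $\B$, so Section~\ref{s:git}
applies. Thus $X'=X_{A'}$ is smooth of dimension $n+s-r$, with Picard group
$\Z^r$. Applying \eqref{e:nef} to $X'$ and to $X$ gives
\[
K\subseteq\Nef(X')=\bigcap_{B\in\B'}\cone(A'_B)
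\subseteq\bigcap_{B\in\B}\cone(A_B)=K.
\]
This proves \one.

If $X$ has the Oda property, then $(A,K)$ splits by Lemma~\ref{l:dictionary}.
Hence so does $(\widetilde A,K)$, by Lemma~\ref{l:repeat}, and so does $(A',K)$,
by Theorem~\ref{thm:split}. Since $K=\Nef(X')$, the variety $X'$ has the Oda
property. Conversely, if $(A',K)$ splits, then restricting to vectors $x$
supported on the first $n$ columns shows that $(A,K)$ splits.
\end{proof}

Call a smooth projective toric variety \emph{unimodular} if every maximal minor
of its weight matrix is $0$ or $\pm1$.

\begin{corollary}\label{cor:products}
Let $X$ be a product of smooth projective toric varieties, each of which is a
surface or is unimodular. Then every nef twist of $X$ has the Oda property.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} and the K\"unneth formula, it suffices to treat each
factor. Fakhruddin~\cite{Fakhruddin} proved that every smooth projective toric
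surface has the Oda property. The unimodular case is classical, and we recall
the argument. Write $x\in P_A(D+E)\cap\Z^n$ as a convex combination of the
vertices $A_B^{-1}(D+E)$, extended by zero outside $B$. The same combination of
the vectors $A_B^{-1}E$ lies in the polytope $\{b:0\leq b\leq x,\ Ab=E\}$. This
polytope is thus nonempty, and its vertices are integral by Cramer's rule.
\end{proof}

\begin{example}\label{ex:hexagons}
Let $S$ be the toric del Pezzo surface of degree six, let $F$ be the fiber class
of a toric conic bundle on $S$, and let $C$ be an invariant section. On $X=S^t$,
write $F_i$ and $C_i$ for the pullbacks from the $i$th factor. Adjoin any number
of weights of the form
\[
[C_i]-(q_1F_1+\dots+q_tF_t),\qquad q_1,\dots,q_t\in\N.
\]
Here every factor may twist every other. The nef twist $X'$ is nevertheless
projective. Indeed, if $a\geq0$ and $A'a=0$, then $\widetilde Aa=La$ is a
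combination of the $F_i$. Intersecting with a fiber in the $i$th factor shows
that $a$ vanishes on all copies of $C_i$. Hence $La=0$, so $\widetilde Aa=0$,
and therefore $a=0$. By Corollary~\ref{cor:products}, every ample line bundle on
$X'$ is projectively normal.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:maintwo}]
Take $X:=X_{A'}$ for the matrix $A'$ of Section~\ref{s:tree}. By
Lemma~\ref{l:tree}, it is smooth and projective of the stated dimension. The
class $H:=\mathbf1$ lies in $\inte K$, so it is ample, and
$-K_X=A'\mathbf1=2cH$. Since $(A',K)$ splits, the map
$H^0(tH)\otimes H^0(H)\to H^0((t+1)H)$ is surjective for all $t\geq1$. This
proves \one.

The anticanonical polytope is $R=\{u\in M_\R:u_v\geq-1\text{ for all }v\}$.
Proposition~\ref{p:free} says that $\theta+M$ is disjoint from $mR$, which is
\two.
\end{proof}

\begin{remark}
The fiber of the addition map $R\times R\to2R$ over the origin is $R\cap(-R)$.
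Dilating $R$ by a fixed factor, and then relaxing each facet inequality by a
fixed amount, leaves this fiber inside $mR$ for a fixed $m$. By
Theorem~\ref{t:maintwo}, the enlarged fiber can still miss a translate of the
lattice. A proof of Oda's normality conjecture in all dimensions, even up to a
constant dilation, therefore cannot proceed by showing that such fibers meet
every translate. The proof of Theorem~\ref{thm:split} avoids this obstruction
because it uses the integrality of the classes in \eqref{e:remainder} and
\eqref{e:demand} at every step.
\end{remark}

\end{document}
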